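\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\title{Small scale creation for 2D Euler flows:\\ removing the sign condition and the symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known constructions of double-exponential vorticity gradient growth at a rigid boundary assume that the vorticity is odd and has one sign on each side of the symmetry axis. We remove these assumptions in two settings. For the periodic free boundary Euler equations with surface tension, over any even bottom, we drop the sign condition. Every symmetric datum below an explicit energy threshold has arbitrarily small $W^{1,p}$ perturbations whose vorticity gradient grows like $\exp(\exp(2Mt/\pi))$ or faster throughout the lifespan, where $M$ is the maximum of the perturbed vorticity. In an infinite channel with rigid walls, we drop the symmetry of both the data and the domain. There, double-exponential growth occurs for all time for localized perturbations of Couette flow with arbitrarily small vorticity.
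\end{abstract}

MSC codes: 35Q31, 35Q35, 76B45.

\section{Introduction}

Consider an ideal fluid filling a region $\D_t\subset\T\times\R$, where $\T=\R/2\mathbb Z$. The region lies above a rigid bottom $\Gamma_b=\{x_2=\zeta(x_1)\}$ and below a free surface $\Gamma_t$, which need not be a graph. The function $\zeta$ is smooth and even, with $\zeta(0)=0$. The velocity $u$ and the pressure $p$ solve
\begin{equation}\label{eq:euler}
\p_tu+u\cdot\nabla u+\nabla p+ge_2=0,\qquad \nabla\cdot u=0\qquad\text{in }\D_t,
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:bc}
u\cdot n=0\ \text{ on }\Gamma_b,\qquad \Gamma_t\text{ moves with }u,\qquad p=\sigma\mathcal H\ \text{ on }\Gamma_t .
\end{equation}
Here $g\ge0$ is gravity, $\sigma\geq0$ is the surface tension and $\mathcal H$ is the curvature. As in \cite{Z25}, our sign convention for the vorticity is $\omega=\p_2u_1-\p_1u_2$.

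We assume that $\D_0$ has the same area as a rest state $\D_*=\{\zeta(x_1)<x_2<h\}$ with $h>\max\zeta$. The energy relative to this state is
\begin{equation}\label{eq:energy}
\E=\frac12\int_{\D_t}|u|^2\,dx+\sigma\big(|\Gamma_t|-2\big)+g\Big(\int_{\D_t}x_2\,dx-\int_{\D_*}x_2\,dx\Big).
\end{equation}
We call $(\D_t,u)$ \emph{symmetric} if $\D_t$ is even in $x_1$, $u_1$ is odd in $x_1$ and $u_2$ is even in $x_1$. A solution always means an $H^s$ solution with $s\ge4$. For the local theory we refer to \cite{CS,Sc,SZ}.

In a fixed domain, $\|\nabla\omega(t)\|_{L^\infty}$ grows at most double-exponentially. Kiselev--\v Sver\'ak \cite{KS} showed that this happens in a disk, and Xu \cite{Xu} extended their example to bounded domains with a symmetry axis. Zlato\v s \cite{Z25} treated the half-plane. He showed that two small shrinking regions at the wall can drive each other without any background flow, and that the maximal rate is $\exp(\exp(\frac2\pi\|\omega_0\|_{L^\infty}t))$. Without a boundary much less is known; see Denisov \cite{De}, Zlato\v s \cite{Z15} and Chen--Zhang \cite{CZ}.

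For the system \eqref{eq:euler}--\eqref{eq:bc} with $\sigma>0$ and a flat bottom, Hu--Luo--Yao \cite{HLY} constructed small data with double-exponential growth during the lifespan. Tu \cite{Tu} obtained the analogue for $x_1\in\R$ and $g,\sigma>0$.

The examples in \cite{KS,Xu,Z25,HLY,Tu} all rest on two global hypotheses: $\omega$ is odd in $x_1$, and it has one sign on the whole right half of the fluid. These hypotheses make all of the fluid, at every scale and for all time, help to compress the boundary near the origin. Our purpose is to obtain growth without them. The first theorem removes the sign condition.

\begin{thm}\label{thm:dense}
There is a universal $\eta_0>0$ with the following property. Let $(\D_0,u_0)$ be any smooth symmetric datum. Let $\delta>0$ and $2\le p<\infty$, and let $M>0$ satisfy $\|\omega_0\|_{L^\infty}\le\eta_0M$. Then there is a smooth symmetric initial velocity $\tilde u_0$ on $\D_0$ with
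\[
\|\tilde u_0-u_0\|_{W^{1,p}}\le\delta,\qquad \tilde\omega_0=\omega_0\ \text{ outside }B_\delta,\qquad \|\tilde\omega_0\|_{L^\infty}=M,
\]
such that every symmetric solution starting from $(\D_0,\tilde u_0)$ satisfies
\begin{equation}\label{eq:growth}
\|\nabla\omega(t)\|_{L^\infty(\D_t)}\ge M\exp\big(\exp(2Mt/\pi)\big)
\end{equation}
for as long as $\dist(0,\Gamma_t)\ge\delta e^{-Mt/(2\pi)}$. If $\sigma>0$ and the energy of $(\D_0,u_0)$ obeys
\begin{equation}\label{eq:threshold}
\E<2\sigma\big(\sqrt{1+h^2}-1\big),
\end{equation}
then $\tilde u_0$ can be chosen so that \eqref{eq:growth} holds throughout the lifespan.
\end{thm}

When the sign condition does hold, the same proof shows that growth is typical in a stronger topology.

\begin{thm}\label{thm:open}
Let $\sigma>0$ and fix a smooth symmetric $\D_0$. Let $\mathcal S$ be the set of smooth symmetric initial velocities that satisfy \eqref{eq:threshold} and have $\omega_0\ge0$ for $0<x_1<1$. Give $\mathcal S$ the metric $\|u_0-u_0'\|_{L^2}+\|\omega_0-\omega_0'\|_{L^\infty}$. Then, for an open and dense subset of $\mathcal S$, the bound \eqref{eq:growth} holds throughout the lifespan, with some $M>0$ depending on the datum.
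\end{thm}

The last theorem removes the symmetry. It concerns an infinite channel in which the free surface is replaced by a rigid lid. Let $\Sigma=\R\times(0,1)$ and $D=f(\Sigma)$, where $f$ is a conformal diffeomorphism and $f'$ is bounded together with all its derivatives. Let $\bar u$ be the steady flow in $D$ with vorticity $1$ and flux $1/2$. For $f=\mathrm{id}$ this is the Couette flow $(x_2,0)$. We consider Euler flows in $D$ with the same flux and with vorticity $\omega=1+\theta$, where $\theta_0\in C_c^\infty(\overline D)$. They are global and smooth by the classical 2D theory (see \cite{MB}).

\begin{thm}\label{thm:couette}
There is a universal $\eta_1>0$ with the following property. Assume $\big\||f'|^2-1\big\|_{C^1(\Sigma)}\le\eta_1$. For each $M\in(0,\eta_1]$ there is $\nu\in(0,1)$ such that, if
\[
0\le\theta_0\le M,\qquad \theta_0\circ f=0\ \text{ on }\{z_1\le0\},\qquad \theta_0\circ f=M\ \text{ on }[\nu\ell_0,\ell_0]\times[0,\ell_0]
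\]
for some $\ell_0\in(0,1/8]$, then
\[
\|\nabla\omega(t)\|_{L^\infty(D)}\ge M\exp\big(\exp(Mt/\pi)\big)\qquad\text{for all }t\ge0 .
\]
\end{thm}

\begin{rmk}
(1) The exponent $2M/\pi$ in \eqref{eq:growth} is the largest one possible in a fixed domain \cite{Z25}. We claim no upper bound for the free boundary problem.

(2) Theorem \ref{thm:dense} also yields small data. If $\sigma>0$ and $\D_0=\D_*$, the proof shows that $\varepsilon\tilde u_0$ satisfies \eqref{eq:growth} throughout the lifespan, with $\varepsilon M$ in place of $M$, for every $\varepsilon\in(0,1]$. Here $u_0$ is any symmetric velocity satisfying \eqref{eq:threshold}.

(3) These results fall short of the hardest questions in the subject. They give no growth in infinite depth or in the absence of a rigid boundary. For $\sigma=0$ the conclusion is conditional on the distance to the surface. Theorem \ref{thm:couette} covers neither a free surface nor a bounded domain, and its data are one-signed perturbations of a flow with infinite energy.
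\end{rmk}

Like \cite{KS,Z25}, we follow a shrinking region near the boundary on which the vorticity is large. From \cite{HLY} we take the confinement of the surface by the energy and the idea of an approximate Biot--Savart law. Two new difficulties appear.

Without a sign condition, the strain near the origin can reverse. Vorticity of the wrong sign can then approach the origin at a double-exponential speed, and the reversed strain it creates is unbounded. So it cannot be treated as an error term. We treat it as a race between two logarithmic scales. Let $e^{-\alpha}$ be the outer size of our region, and let $R$ be the logarithm of the ratio of its outer and inner sizes. The uncontrolled fluid occupies at most $\alpha$ units of logarithmic scale. We choose the region so that every loss in $R$ caused by reversed strain is matched by a slowdown of $\alpha$. As a result, $R-\alpha$ grows exponentially.

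Without symmetry, no invariant axis keeps the vorticity on the helpful side of the growth point. We replace the axis by a one-way barrier. Along the normal to a wall, the tangential velocity differs from its wall value by at most a Lipschitz amount, with no logarithmic loss. Hence, in a shear that dominates the perturbation, fluid can cross the vertical segment above a wall particle in only one direction. Robust twisting was used for a different purpose in \cite{DEJ}.

\subsection*{Notations}
\begin{itemize}
\item $B_r$ is the open disk of radius $r$ about the origin, $B_r^+=B_r\cap\{z_2>0\}$, and $Q=(0,\infty)^2$. We write $\nabla^\perp=(\p_2,-\p_1)$, $J=\operatorname{diag}(-1,1)$ and $s^\pm=\max(\pm s,0)$.
\item For $z_1>0$ and $z_2\ge0$ we use the logarithmic coordinates
\[
a=\log(1/z_1),\qquad b=\log(1/z_2)\in(-\infty,\infty],\qquad \ell=\min(a,b).
\]
Thus $e^{-\ell}\le|z|\le\sqrt2\,e^{-\ell}$. A dot, or $D_t$, denotes the derivative along particle paths.
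\item $C$ is a universal constant that may change from line to line. Numbered constants are fixed.
\end{itemize}

\section{Preliminary results}

This section contains two local lemmas used in all the proofs.

\subsection{The velocity near a boundary point}

The first lemma is a two-point form of the key estimates in \cite{KS,Z15,Z25}. It needs no symmetry, and it includes a weight $\lambda$ that will come from a conformal change of variables.

\begin{lem}\label{lem:key}
Let $\frac12\le\lambda\le2$ and $|\nabla\lambda|\le1/r$ on $B_r^+$. Let $V\in C^1(\overline{B_r^+})$ be divergence free, with $V_2=0$ on $\{z_2=0\}$ and $\p_2V_1-\p_1V_2=\lambda w$, where $|w|\le M$. Put $U=V/\lambda$ and
\[
\Omega(\rho)=\frac2\pi\int_{B_r^+\setminus B_\rho}\frac{y_1y_2}{|y|^4}\,w(y)\,dy .
\]
If $\rho\le r/2$ and $x,x'\in\overline{B_\rho^+}$ satisfy $0<|x-x'|\le\rho$, then
\begin{equation}\label{eq:key}
\big|U(x)-U(x')-\Omega(\rho)J(x-x')\big|\le C|x-x'|\Big(M\Big(1+\log\frac{\rho}{|x-x'|}\Big)+\frac{\|V\|_{L^2(B_r^+)}}{r^{2}}\Big).
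\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Extend $V_1$ evenly, and $V_2$ and $\vartheta:=\lambda w$ oddly, across $\{z_2=0\}$. Write $V=v^n+v^f+e$ on $B_1$, where $v^n$ and $v^f$ are the planar Biot--Savart fields of $\vartheta\mathbf 1_{B_{2\rho}}$ and $\vartheta\mathbf 1_{B_1\setminus B_{2\rho}}$.

The field $e$ is harmonic in $B_1$, and $|v^n|+|v^f|\le CM$. Therefore
\[
|V|+|\nabla e|\le C\big(M+\|V\|_{L^2}\big)\qquad\text{on }B_{1/2}.
\]
The classical log-Lipschitz estimate \cite[Chapter 8]{MB}, rescaled to $B_{2\rho}$, gives
\[
|v^n(x)-v^n(x')|\le CM|x-x'|\Big(1+\log\frac\rho{|x-x'|}\Big).
\]
In complex notation, the function
\[
\Phi(x):=v_1^f-iv^f_2=\frac{i}{2\pi}\int_{B_1\setminus B_{2\rho}}\frac{\vartheta(y)}{x-y}\,dy
\]
is holomorphic in $B_{2\rho}$. For $|x|\le\rho$ and $|y|\geq2\rho$ we have $|(x-y)^{-2}-y^{-2}|\le C\rho|y|^{-3}$. Hence $|\Phi'(x)-\Phi'(0)|\le CM$. Since $\vartheta$ is odd in $y_2$ and $y^{-2}-\bar y^{-2}=-4iy_1y_2|y|^{-4}$,
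\[
\Phi'(0)=-\tilde\Omega,\qquad \tilde\Omega:=\frac2\pi\int_{B_1^+\setminus B_{2\rho}}\frac{y_1y_2}{|y|^4}\,\vartheta(y)\,dy .
\]
So \eqref{eq:key} holds with $V$ and $\tilde\Omega$ in place of $U$ and $\Omega(\rho)$.

To finish, write
\[
U(x)-U(x')=\frac{V(x)-V(x')}{\lambda(x)}+\Big(\frac1{\lambda(x)}-\frac1{\lambda(x')}\Big)V(x').
\]
The last term is bounded by the right side of \eqref{eq:key}. Also $|\lambda(y)/\lambda(x)-1|\le4|y|$ for $|y|\ge\rho$, which gives $|\tilde\Omega/\lambda(x)-\Omega(\rho)|\le CM$.
\end{proof}

\subsection{Regions that cannot be entered}

We shall use compact regions $P_t\subset\{z_1>0,\ z_2\ge0\}$ defined by finitely many inequalities $G_i(t,z)\le0$. Each $G_i$ is continuous with values in $[-\infty,\infty)$ and is $C^1$ where it is finite. In both applications, the union of the sets $\{t\}\times P_t$ over a compact time interval is compact, and $P_t$ is the closure of the set where all the inequalities are strict.

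\begin{lem}\label{lem:region}
Let $w$ be continuous and transported by a $C^1$ field tangent to $\{z_2=0\}$, with $w(0)\ge M$ on $P_0$. Suppose that, at each time $t$ for which $w(t)\ge M$ on $P_t$,
\begin{equation}\label{eq:outflow}
D_tG_i>0\quad\text{on }P_t\cap\{G_i=0\},\quad\text{for every }i .
\end{equation}
Then $w(t)\ge M$ on $P_t$ for all $t$.
\end{lem}

\begin{proof}
Suppose not, and let $t_*$ be the infimum of the times at which the conclusion fails. By continuity, $w(t_*)\ge M$ on $P_{t_*}$. By compactness, \eqref{eq:outflow} then holds on some interval $[t_*,t_*+\tau]$. On this interval, a particle followed backward in time cannot leave the region, because any $G_i$ that reaches zero is decreasing in that direction. Every particle in $P_t$ therefore comes from $P_{t_*}$. Thus $w(t)\ge M$ on $P_t$ for $t\le t_*+\tau$, which contradicts the choice of $t_*$.
\end{proof}

\section{Uniform-in-time estimates}

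\subsection{Control of the free boundary and the kinetic energy}

The area of $\D_t$ and the energy \eqref{eq:energy} are conserved, and $\omega$ is transported; see \cite[Sections 2 and 5]{HLY}. The shape of the bottom plays no role in these identities, since $u\cdot n=0$ there. The next statement is the observation of \cite[Proposition 3.1]{HLY}, with an explicit threshold.

\begin{prop}\label{prop:surface}
Every solution satisfies $\|u(t)\|_{L^2}^2\le2\E$. If $\sigma>0$ and $\E\le2\sigma(\sqrt{1+d^2}-1)$ with $0<d<h$, then $\dist(0,\Gamma_t)\ge h-d$ throughout the lifespan.
\end{prop}

\begin{proof}
The curve $\Gamma_t$ winds once around $\T$, so $|\Gamma_t|\ge2$. Since $|\D_t|=|\D_*|$, the last bracket in \eqref{eq:energy} equals $\int_{\D_t\triangle\D_*}|x_2-h|\,dx\ge0$. This proves the first claim.

Equality of the areas also shows that $\Gamma_t$ contains a point with $x_2\ge h$. Suppose it contains a point with $x_2<h-d$ as well. Then its total vertical variation exceeds $2d$, so $|\Gamma_t|>2\sqrt{1+d^2}$. This contradicts the bound on $\E$.
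\end{proof}

\subsection{Particle motion near the bottom}\label{sec:chart}

Let $f$ be the conformal map from the upper half-plane onto $\{x_2>\zeta(x_1)\}\subset\R^2$ that fixes $0$ and $\infty$, normalized by $f'(0)=1$. It commutes with the reflection in the vertical axis. It is smooth up to the boundary near $0$ by the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}. Put $\lambda=|f'|^2$. Fix $r_*\le1/4$ such that $\frac12\le\lambda\le2$ and $|\nabla\lambda|\le1/r_*$ on $B_{r_*}^+$. If $r\le r_*$ and $2r\le\dist(0,\Gamma_t)$, then $f(B_r^+)\subset\D_t$.

Let $\psi$ be the local stream function, with $u=\nabla^\perp\psi$ and $\psi=0$ on $\Gamma_b$. Set $w=\omega\circ f$ and $V=\nabla^\perp(\psi\circ f)$. Then $V$ has vorticity $\lambda w$, and $\|V\|_{L^2(B_r^+)}\le\|u\|_{L^2}$. In the variable $z=f^{-1}(x)$, particles move with velocity $V/\lambda$.

\begin{prop}\label{prop:motion}
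Consider a symmetric solution with $|\omega|\le M_1$ and energy at most $\E$. Suppose $f(B_{r}^+)\subset\D_t$ for some $r=r(t)\le r_*$. Define
\[
S(t,\ell)=\frac4\pi\int_{Q\cap\{e^{-\ell}<|y|<r(t)\}}\frac{y_1y_2}{|y|^4}\,w(t,y)\,dy,\qquad E(t)=C_0\big(M_1+r(t)^{-2}\sqrt\E\big),
\]
where $C_0\ge2$ is a suitable universal constant. Then a particle with $z_1>0$ and $|z|\le r/2$ satisfies
\begin{align}
|\dot a-S(t,\ell)|&\le E(t)+C_0M_1(a-b)^+,\label{eq:adot}\\
|\dot b+S(t,\ell)|&\le E(t)\qquad\text{if }a\ge b.\label{eq:bdot}
\end{align}
\end{prop}

\begin{proof}
By symmetry, $w$ is odd in $z_1$ and $V_1(0,z_2)=0$. Hence $|\Omega(|z|)-S(t,\ell)|\le CM_1$. Apply Lemma \ref{lem:key} with $x=z$ and $\rho=|z|$, and use Proposition \ref{prop:surface} to bound $\|V\|_{L^2}$. The first component with $x'=(0,z_2)$ gives \eqref{eq:adot}, because $\log(|z|/z_1)\le(a-b)^++1$. The second component with $x'=(z_1,0)$ gives \eqref{eq:bdot}.
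\end{proof}

\subsection{A one-way barrier in the channel}\label{sec:barrier}

In this subsection $f:\Sigma\to D$ is the map of Theorem \ref{thm:couette}, and $\lambda=|f'|^2$. We assume $\eta_1\le1/2$ and $0\le\theta_0\le M\le\eta_1$, and we write $w=\theta\circ f$.

In the variable $z\in\Sigma$, the stream function is $\frac12z_2^2+\Psi_1+\Psi_2$, where
\[
\Delta\Psi_1=\lambda-1,\qquad \Delta\Psi_2=\lambda w,\qquad \Psi_1=\Psi_2=0\ \text{ on }\p\Sigma .
\]
The gradient of the Green function of the strip is integrable, uniformly in the pole. Together with Schauder estimates, this gives $\|\nabla\Psi_1\|_{C^1}\le C\eta_1$ and $\|\nabla\Psi_2\|_{L^\infty}\le CM$. Therefore particles move with velocity
\begin{equation}\label{eq:channelvel}
(z_2,0)+U^0+\lambda^{-1}\nabla^\perp\Psi_2,\qquad \|U^0\|_{C^1}\le C\eta_1,
\end{equation}
and each of the three terms is tangent to $\p\Sigma$.

Let $(\xi(t),0)$ be the wall particle that starts at the origin. From now on, $z$ denotes the position relative to this particle.

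\begin{prop}\label{prop:barrier}
If $\eta_1$ is small enough and $w(0)=0$ on $\{z_1\le0\}$, then $w(t)=0$ on $\{z_1\le0\}$ for all $t\ge0$. Moreover, the function
\[
S(t,\ell)=\frac2\pi\int_{Q\cap\{e^{-\ell}<|y|<1\}}\frac{y_1y_2}{|y|^4}\,w(t,y)\,dy
\]
is nonnegative and nondecreasing in $\ell$. A particle with $z_1>0$ and $|z|\le1/2$ satisfies
\begin{equation}\label{eq:channelmotion}
|\dot a-S(t,\ell)|\le C_1\big(1+e^{a-b}\big),\qquad\qquad |\dot b+S(t,\ell)|\le C_1\quad\text{if }a\ge b,
\end{equation}
with a universal constant $C_1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:key} to $V=\nabla^\perp\Psi_2$ on the unit half-disk centered at the wall particle. Take $x=z$, $x'=0$ and $\rho=|z|\le1/2$. With \eqref{eq:channelvel}, this gives
\begin{equation}\label{eq:z1}
\big|\dot z_1-z_2+\Omega(|z|)z_1\big|\le C\eta_1|z| .
\end{equation}
On $\{z_1=0\}$ the term containing $\Omega$ vanishes, so $\dot z_1\ge(1-C\eta_1)z_2$ for $z_2\le1/2$. The same inequality holds for $z_2\ge1/2$, because the last two terms of \eqref{eq:channelvel} are bounded by $C\eta_1$.

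For small $\eta_1$ we thus have $\dot z_1\ge0$ on the whole segment $\{z_1=0\}$. The velocity is locally Lipschitz, so $\{z_1\ge0\}$ is forward invariant. This proves the first claim.

Since $0\le w\le M$, the stated properties of $S$ follow, and $|\Omega(|z|)-S(t,\ell)|\le C$. Dividing \eqref{eq:z1} by $z_1$ gives the first bound in \eqref{eq:channelmotion}. The second follows from Lemma \ref{lem:key} with $x'=(z_1,0)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{The free boundary problem}

Theorems \ref{thm:dense} and \ref{thm:open} follow from a local criterion. We use the chart of Section \ref{sec:chart} and set $\eta_0=(8\pi C_0+1)^{-1}$.

\begin{prop}\label{prop:corner}
Consider a symmetric solution with energy at most $\E$ and with $-m\le\omega_0\le M_1$ for $0<x_1<1$. Let $0<M\le M_1$, and assume one of the following:
\[
\text{\rm(I)}\quad m=0,\qquad\qquad\text{\rm(II)}\quad M_1=M\ \text{ and }\ 0\le m\le\eta_0M .
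\]
Let $0<r_0\le r_*$, $0\le\beta\le M/(2\pi)$ and $r(t)=r_0e^{-\beta t}$. There is $Y_0$, depending only on $M_1/M$ and $\sqrt\E/(Mr_0^2)$, with the following property. If $\alpha_0\ge\log(4/r_0)$, $L_0\ge2\alpha_0+Y_0$ and
\begin{equation}\label{eq:plateau}
\omega_0\circ f\ge M\quad\text{on }[e^{-L_0},e^{-\alpha_0}]\times[0,e^{-\alpha_0}],
\end{equation}
then \eqref{eq:growth} holds for as long as $f(B^+_{r(t)})\subset\D_t$.
\end{prop}

\begin{proof}
By symmetry, the strip $\{0<x_1<1\}$ is invariant under the flow. So $-m\le w\le M_1$ on $Q\cap B_{r(t)}$, and $|\omega|\le M_1$ everywhere. Put
\[
\gamma=\frac{2M}\pi,\qquad \kappa=\frac{\gamma}{2C_0M_1}\le\frac16,\qquad N=\frac4\kappa,\qquad F(t)=E(t)+\frac{2M_1}\kappa+\beta .
\]
Then $F(t)\le F(0)e^{\gamma t/2}$. In case (II) we have $\eta_0=1/(2N+1)$.

\medskip\noindent\emph{Step 1: the two scales.} Define $\alpha(t)$ and $L(t)$ by $\alpha(0)=\alpha_0$, $L(0)=L_0$ and
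\begin{equation}\label{eq:odes}
\alpha'=S_\alpha^++N\big(S_\alpha^-+F\big),\qquad L'=S_\alpha+\gamma R-2F,
\end{equation}
where $S_\alpha=S(t,\alpha(t))$ and $R=L-\alpha$. The function $S$ is continuous, and it is Lipschitz in its second argument. So $\alpha$ and $L$ are $C^1$ on the whole time interval under consideration.

Since $\alpha'\ge\beta$, we have $e^{-\alpha}\le r(t)/4$. Integration in polar coordinates gives
\begin{equation}\label{eq:Sbounds}
-\frac{2m}{\pi}\alpha\le S_\alpha\le\frac{2M_1}\pi\alpha,
\end{equation}
and \eqref{eq:odes} gives
\[
R'=\gamma R-(N+1)S_\alpha^--(N+2)F .
\]

In case (I) we have $S_\alpha^-=0$, and we set $Y=R$. In case (II) we set $Y=R-\alpha$. There \eqref{eq:Sbounds} gives $S_\alpha^+\le\gamma\alpha$ and $(2N+1)S_\alpha^-\le\gamma\alpha$. Treating the two signs of $S_\alpha$ separately, we find
\[
\alpha'\le\gamma\alpha-(N+1)S^-_\alpha+NF .
\]
The terms containing $S_\alpha^-$ cancel in $R'-\alpha'$. In both cases, therefore,
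\[
Y'\ge\gamma Y-2(N+1)F .
\]

Choose $Y_0\ge\max\{2,\,8(N+1)F(0)/\gamma\}$. This can be done in terms of $M_1/M$ and $\sqrt\E/(Mr_0^2)$ alone. Since $Y(0)\ge Y_0$,
\[
Y(t)\ge e^{\gamma t}\Big(Y(0)-\frac{4(N+1)F(0)}\gamma\Big)\ge\frac{Y_0}2e^{\gamma t}.
\]
In particular $\gamma Y>4F$. In case (II) we also have $\gamma\alpha\ge4S_\alpha^-$. Hence, in both cases,
\begin{equation}\label{eq:race}
R(t)\ge e^{\gamma t},\qquad \gamma R>4\big(S_\alpha^-+F\big).
\end{equation}

\medskip\noindent\emph{Step 2: the region and its strain.} Let $P_t$ be the set where the four functions
\[
G_1=\alpha-a,\qquad G_2=a-b-\kappa(b-\alpha),\qquad G_3=a-b-\kappa(L-b),\qquad G_4=a-L
\]
are nonpositive. On $P_t$ we have $b\ge\alpha$, so $P_t\subset B_{r(t)/2}$. By \eqref{eq:plateau}, $w(0)\ge M$ on $P_0$.

Fix a time at which $w\ge M$ on $P_t$. Write $y=e^{-s}(\sin\varphi,\cos\varphi)\in Q$ with $\alpha\le s\le L$, and put $d(s)=\min(s-\alpha,L-s)$. If $\sin\varphi\ge e^{-\kappa d(s)}$, then $b\ge s$ and $s\le a\le s+\kappa d(s)$. These inequalities imply $y\in P_t$. The remaining angles have total weight
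\[
\frac4\pi\int_\alpha^L\int_{\{\sin\varphi<e^{-\kappa d(s)}\}}\sin\varphi\cos\varphi\,d\varphi\,ds=\frac2\pi\int_\alpha^Le^{-2\kappa d(s)}\,ds\le\frac2{\pi\kappa},
\]
and $w\ge M-2M_1$ there. Consequently
\begin{equation}\label{eq:strain}
S(t,\ell)-E(t)\ge S_\alpha+\gamma(\ell-\alpha)-F\qquad\text{for }\alpha\le\ell\le L .
\end{equation}

\medskip\noindent\emph{Step 3: no particle enters.} We check \eqref{eq:outflow} on the four sides. We use \eqref{eq:adot}, \eqref{eq:bdot}, \eqref{eq:strain} and the identity $C_0M_1\kappa=\gamma/2$.

On $G_1=0$ we have $b\ge a=\alpha$, so $D_tG_1\ge\alpha'-S_\alpha-E>0$.

On $G_2=0$ we have $a-b=\kappa(b-\alpha)\ge0$ and $\ell=b\le L$. Since $\kappa\alpha'\ge4(S_\alpha^-+F)$,
\begin{align*}
D_tG_2&=\dot a-(1+\kappa)\dot b+\kappa\alpha'\\
&\ge(2+\kappa)\big(S_\alpha+\gamma(b-\alpha)-F\big)-\frac\gamma2(b-\alpha)+4\big(S_\alpha^-+F\big)>0 .
\end{align*}

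On $G_3=0$, the condition $a\le L$ gives $b\le L$, so $\ell=b$. The condition $G_2\le0$ gives $L-b\le R/2\le b-\alpha$. By \eqref{eq:race} and $\kappa\le1/6$,
\begin{align*}
D_tG_3&=\dot a-(1-\kappa)\dot b-\kappa L'\\
&\ge(2-\kappa)\Big(S_\alpha+\frac{\gamma R}2-F\Big)-\frac{\gamma R}4-\kappa\big(S_\alpha+\gamma R-2F\big)\\
&\ge\frac{\gamma R}2-2\big(S_\alpha^-+F\big)>0 .
\end{align*}

On $G_4=0$, the condition $G_3\le0$ gives $b\ge a=L$. Thus $D_tG_4\ge S_\alpha+\gamma R-F-L'=F>0$.

\medskip\noindent\emph{Step 4: conclusion.} By Lemma \ref{lem:region}, $w(t)\ge M$ on $P_t$ at all times under consideration. In particular $w(t,e^{-L},0)\ge M$, while $w(t,0,0)=0$ by symmetry. The corresponding points of $\Gamma_b$ are joined by an arc of length at most $2e^{-L}$. Since $e^\alpha\ge2$, \eqref{eq:race} yields
\[
\|\nabla\omega(t)\|_{L^\infty}\ge\tfrac12Me^{\alpha+R}\ge M\exp(e^{\gamma t}).\qedhere
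\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix a number $\E_1$ larger than the energy of $(\D_0,u_0)$. Put
\[
r_0=\min\big\{r_*,\ \delta/4,\ \dist(0,\Gamma_0)/4\big\},\qquad \beta=M/(2\pi).
\]
Let $Y_0$ be given by case (II) of Proposition \ref{prop:corner}, with energy bound $\E_1$.

For large $\alpha_0$, put $L_0=2\alpha_0+Y_0$. Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on the rectangle in \eqref{eq:plateau} and is supported in $\{z_1>0,\ |z|<2e^{-\alpha_0}\}$. Regard $\chi$ as a function on the right half of $\D_0$ by means of $f$. On that half define
\[
\tilde\omega_0=(1-\chi)\omega_0+\chi M,
\]
and extend $\tilde\omega_0$ oddly. Set $\tilde u_0=u_0+\nabla^\perp\phi$, where $\Delta\phi=\tilde\omega_0-\omega_0$ in $\D_0$ and $\phi=0$ on $\p\D_0$.

The field $\tilde u_0$ is smooth, symmetric, divergence free and tangent to $\Gamma_b$. Elliptic regularity gives
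\[
\|\tilde u_0-u_0\|_{W^{1,p}}\le C(\D_0,p)\,Me^{-2\alpha_0/p}.
\]
For large $\alpha_0$ this is at most $\delta$, and the new energy is at most $\E_1$. On the right half we have $-\eta_0M\le\tilde\omega_0\le M$. Moreover $f(B_{r(t)}^+)\subset\D_t$ whenever $\dist(0,\Gamma_t)\ge\delta e^{-\beta t}$. Proposition \ref{prop:corner} now gives the first assertion.

Under \eqref{eq:threshold}, take $\E_1=2\sigma(\sqrt{1+d^2}-1)$ with $d<h$ close to $h$. Take $\beta=0$, and decrease $r_0$ so that $r_0\le(h-d)/4$. By Proposition \ref{prop:surface}, $f(B_{r_0}^+)\subset\D_t$ throughout the lifespan. This gives the second assertion.
\end{proof}

When $\D_0=\D_*$, multiplying the velocity by $\varepsilon\le1$ multiplies both $M$ and $\sqrt\E$ by $\varepsilon$. The same $r_0$ and $Y_0$ then work, which proves part (2) of the remark in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:open}]
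Let $u_0\in\mathcal S$, and let $M>0$ be arbitrarily small. Choose $\E_1$, $r_0$ and $\beta=0$ as in the last paragraph of the previous proof. Let $Y_0$ be given by case (I) of Proposition \ref{prop:corner}, with $M_1=\|\omega_0\|_{L^\infty}+3M$.

Repeat the construction above with $\tilde\omega_0=\omega_0+2M\chi$ on the right half. For large $\alpha_0$, the field $\tilde u_0$ lies in $\mathcal S$, is within distance $3M$ of $u_0$, and has energy strictly less than $\E_1$. Every element of $\mathcal S$ close enough to $\tilde u_0$ has energy at most $\E_1$, has $0\le\omega_0\le M_1$ on the right half, and satisfies \eqref{eq:plateau}. Its solution is symmetric by uniqueness, as in \cite[Lemma 2.1]{HLY}. So \eqref{eq:growth} holds on a neighborhood of $\tilde u_0$. The union of all these neighborhoods is open and dense.
\end{proof}

\subsection{The channel}

\begin{proof}[Proof of Theorem \ref{thm:couette}]
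We use the moving coordinates and the function $S$ of Section \ref{sec:barrier}. Put $\gamma=M/\pi\le1$ and $C_2=4+4C_1$. Define
\[
W(s)=\tfrac12\log(1+s)\quad\text{for }s\ge0,\qquad W(s)=s/2\quad\text{for }s<0 .
\]
Choose $A=A(M)\ge C_2$ so large that
\begin{equation}\label{eq:A}
2\gamma s-C_2\sqrt{1+s}+\frac A{2(1+s)}>0\qquad\text{for all }s\ge0 .
\end{equation}
Put $R_0=(1+2(C_2+A)/\gamma)^2$ and $\nu=e^{-R_0}$.

\medskip\noindent\emph{Step 1: the two scales.} With $S_\alpha=S(t,\alpha(t))\ge0$ and $R=L-\alpha$, let
\[
\alpha'=S_\alpha+A,\qquad L'=S_\alpha+\gamma R-C_2\sqrt{1+R},\qquad \alpha(0)=\log(1/\ell_0),\qquad R(0)=R_0 .
\]
Then $R'=\gamma R-C_2\sqrt{1+R}-A$. While $R\ge1$, this implies
\[
(\sqrt R)'\ge\frac\gamma2\sqrt R-(C_2+A).
\]
By the choice of $R_0$, it follows that $R(t)\ge e^{\gamma t}$ for all $t\ge0$.

\medskip\noindent\emph{Step 2: the region and its strain.} Let $P_t$ be the set where
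\[
G_1=\alpha-a,\qquad G_2=a-b-W(b-\alpha),\qquad G_3=a-L
\]
are nonpositive. On $P_t$ we have $b\ge\alpha\ge\log8$, so $P_t\subset B_{1/2}$. Also $P_0\subset[\nu\ell_0,\ell_0]\times[0,\ell_0]$, so $w(0)=M$ on $P_0$.

Fix a time at which $w\ge M$ on $P_t$. Suppose $s\ge0$ and $s+W(s)\le R$. Then $P_t$ contains every point $e^{-\alpha-s}(\sin\varphi,\cos\varphi)\in Q$ with $\sin\varphi\ge(1+s)^{-1/2}$. Since $w\ge0$ elsewhere,
\begin{equation}\label{eq:strain2}
S(t,\alpha+s)\ge S_\alpha+\gamma\int_0^s\Big(1-\frac1{1+s'}\Big)ds'=S_\alpha+\gamma\big(s-\log(1+s)\big)
\end{equation}
for all such $s$.

\medskip\noindent\emph{Step 3: no particle enters.} We use \eqref{eq:channelmotion}, \eqref{eq:strain2} and $\log(1+s)\le\sqrt{1+s}$.

On $G_1=0$ we have $b\ge a=\alpha$, so $D_tG_1\ge A-2C_1>0$.

On $G_2=0$, put $s=b-\alpha\ge0$. Then $\ell=b$ and $e^{a-b}=\sqrt{1+s}$. The condition $a\le L$ gives $s+W(s)\le R$. Using $S\ge0$, $0<W'\le\frac12$ and \eqref{eq:A}, we get
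\begin{align*}
D_tG_2&=\dot a-\big(1+W'(s)\big)\dot b+W'(s)\alpha'\\
&\ge2S(t,b)-4C_1\sqrt{1+s}+W'(s)A\\
&\ge2\gamma s-C_2\sqrt{1+s}+\frac{A}{2(1+s)}>0 .
\end{align*}

On $G_3=0$ we have $a-b\le W(R)$. Indeed, this is clear if $b\ge L$, and otherwise it follows from $G_2\le0$. Hence $\ell\ge L-W(R)$. Apply the monotonicity of $S$ and then \eqref{eq:strain2} with $s=R-W(R)$:
\[
\dot a\ge S_\alpha+\gamma R-\tfrac32\log(1+R)-2C_1\sqrt{1+R}>L' .
\]
Thus $D_tG_3>0$.

\medskip\noindent\emph{Step 4: conclusion.} Lemma \ref{lem:region} gives $w(t,e^{-L},0)=M$, and Proposition \ref{prop:barrier} gives $w(t,0,0)=0$. The corresponding points of $\p D$ are joined by an arc of length at most $2e^{-L}$. Therefore
\[
\|\nabla\omega(t)\|_{L^\infty}\ge\tfrac12Me^{\alpha+R}\ge M\exp(e^{\gamma t}).\qedhere
\]
\end{proof}

\section{Discussions}

We close with one further consequence of the proof and three problems that it leaves open.

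\medskip
1. \textbf{Other symmetric geometries.} Proposition \ref{prop:corner} uses only the symmetry, the bounds on the vorticity in the right half, and a bound on the kinetic energy near the origin. It therefore applies in any smooth bounded fixed domain whose symmetry axis crosses the boundary. There the perturbed data of Theorem \ref{thm:dense} satisfy \eqref{eq:growth} for all time.

\medskip
2. \textbf{Removing surface tension.} Theorem \ref{thm:dense} allows $\sigma=0$. It shows that the growth can stop only if the surface comes within distance $\delta e^{-Mt/(2\pi)}$ of the origin. We cannot exclude this, since a thin finger of vacuum costs little potential energy.

\medskip
3. \textbf{Removing symmetry in other settings.} The barrier of Proposition \ref{prop:barrier} keeps the perturbation downstream only if the fluid has no way around it. In a periodic channel, the perturbation returns after one lap. Under a free surface, the energy does not control the velocity near the top of the barrier. In both cases the returning vorticity would have the same amplitude as the vorticity that drives the growth, so condition (II) does not apply. Whether double-exponential growth occurs in every smooth bounded domain remains open.

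\medskip
4. \textbf{Infinite depth.} All our arguments take place at a rigid wall. In infinite depth the only boundary is the free surface, and moving the construction there would require control of short waves for all time.

\end{document}
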